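# Covariant Energy-Momentum without Fall-off Rates in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Spacelike slices are considered whose initial data match Minkowski data at infinity, with no rate prescribed. Under a mild energy condition they carry a canonical total energy-momentum, possibly infinite, which depends neither on coordinates nor on a reference metric. For complete slices obeying the dominant energy condition it is non-negative, and its mass is the same on boosted and time-shifted slices.

Necessary and sufficient conditions for finiteness are obtained. If the extrinsic curvature is $O(r^{-1-\tau})$ for some $\tau>0$, the energy-momentum is finite exactly when the sources are integrable and the spacetime curvature along the slice lies in $H^{-1}$. The curvature condition is equivalent to the existence of a matched flat reference whose connection differs from the physical one by a square integrable tensor. The covariant conservation laws of every such reference then give the canonical value. Examples show that the hypotheses are needed and that the value $+\infty$ occurs in vacuum.

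## 1. Introduction

The energy of a gravitational field is measured against a flat reference. The reference is hidden in the coordinates when one uses the ADM integrals **[1]**, and it is an explicit field when one uses covariant conservation laws. Fatibene, Ferraris, Francaviglia and Lusanna **[2]** compared the two prescriptions and gave several sets of sufficient conditions for them to agree. One of their reductions only asks the two metrics to match at infinity, at no particular rate. They also found that the covariant charge gives the Schwarzschild mass on the Painlevé–Gullstrand slices, where the ADM integral does not.

This leaves open whether, for slow matching, the number obtained belongs to the field or to the reference. Covariance does not decide the matter, since flat space has arbitrarily large energy relative to references matched at the rate $r^{-1/2}$ **[3]**. Independence of the reference is known for rates $r^{-\tau}$ with $\tau>1/2$ **[4]**, **[5]**, **[6]**, **[7]**, and in the corresponding square integrable class **[8]**. The same threshold is used in the recent review **[9]**. Meanwhile vacuum spacetimes with much slower decay have been constructed **[10]**, **[11]**, and for them the ADM quantities are in general undefined **[12]**.

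In this paper the rate is removed, and sufficient conditions are replaced by necessary and sufficient ones. The asymptotic translations are first built from the data alone. A suitable reference is then obtained as a *consequence* of finite energy.

The main tool is Witten's equation with Nester's boundary form **[13]**, **[14]**, **[15]**. The use of its solutions as preferred translations goes back to **[16]**. Witten's argument was adapted to weak asymptotic conditions in **[17]**, **[18]**, **[19]**, which are the closest earlier works; here we do not assume that a square integrable connection is available. Witten spinors were used to bound curvature by energy in **[20]**. On the Riemannian side, coordinates are obtained from curvature decay in **[21]**, a mass which needs no rate is defined isoperimetrically in **[22]**, and a possibly infinite mass is treated under integral decay in **[23]**. Lower semicontinuity of the ADM mass is studied in **[24]**. Riemannian results cannot settle our problem, because a slice of Schwarzschild spacetime can be intrinsically flat.

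Section 2 fixes the class of slices, and Section 3 writes the covariant charge in a form which allows references to be compared. In Section 4 we define the energy-momentum and decide when it is finite (Theorem 1). In Section 5 we decide when good references exist and show that they all give this value (Theorem 2). Section 6 proves positivity and conservation (Theorems 3 and 4), and Section 7 contains examples. The linear analysis is in Appendix A. Units are such that Newton's constant and the speed of light are $1$.

## 2. Matched Slices

Let $S$ be a connected oriented spacelike hypersurface of a spacetime $(M,g)$ of signature $(-+++)$. All fields are smooth. Let $n$ be the future unit normal, $\gamma$ the induced metric, $D$ its connection, and $K(X,Y)=g(\nabla_Xn,Y)$.

We say that $S$ is *matched* if it is the union of a compact set and an end $\{r=|x|\ge r_0\}\subset\mathbb R^3$ on which

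$$|\gamma_{ij}-\delta_{ij}|+r|\partial_k\gamma_{ij}|+r|K_{ij}|\longrightarrow0\qquad(r\to\infty).\tag{2.1}$$

It is *complete* if in addition it has no boundary. Norms are taken with the positive metric defined by $n$ and $\gamma$. Unless otherwise stated, bounds and integrability conditions refer to a neighbourhood of infinity. We set $\Omega_k=\{2^k\le r\le2^{k+1}\}$.

Let $G$ be the Einstein tensor, $\mu=G(n,n)$ and $J=G(n,\cdot)|_{TS}$. The dominant energy condition (DEC) on $S$ is $\mu\ge|J|$. Let $\mathcal R$ be the curvature of $\nabla$ on $V=TM|_S$ in directions tangent to $S$. It is determined by $(\gamma,K)$ through the Gauss and Codazzi equations.

We write $F\in H^{-1}$ for a tensor or spinor field if

$$\Big|\int\langle F,\beta\rangle\Big|\le C\|D\beta\|_{L^2}\tag{2.2}$$

for all test fields $\beta$ supported in some fixed neighbourhood of infinity. By Hardy's inequality, $D\beta$ may be replaced by the partial derivatives of the components, and $rF\in L^2$ implies $F\in H^{-1}$.

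We shall often use the following remark.

**(F)** *If $|W|/r\in L^1$, the flux of the vector field $W$ through the sphere $r=R$ tends to zero along a sequence $R\to\infty$.*

Fix a spin structure on $S$; on the end it is unique. Spinors have two components, a Hermitian product and a unit skew form $\omega$. In an orthonormal frame $(e_0=n,e_i)$, with $\sigma_i=\sigma(e_i)$ the Pauli matrices and $\sigma_{ij}=\frac12[\sigma_i,\sigma_j]$, set

$$\nabla_i\psi=D_i\psi+\tfrac12K_{ij}\sigma_j\psi,\qquad\mathcal D=\sigma_i\nabla_i,\qquad\xi(\psi)=|\psi|^2n+\langle\psi,\sigma_i\psi\rangle e_i.\tag{2.3}$$

This connection preserves $\omega$ and induces $\nabla$ on $V$ through $\xi$. Two spinors $\psi_1,\psi_2$ define four vectors $f_a$ by

$$\xi(z^A\psi_A)=|z|^2f_0+\langle z,\sigma_kz\rangle f_k,\qquad g(f_a,f_b)=|\omega(\psi_1,\psi_2)|^2\eta_{ab}.\tag{2.4}$$

Every oriented, time oriented orthonormal frame on the end arises in this way with $\omega(\psi_1,\psi_2)=1$. Partial derivatives of spinors refer to the Gram–Schmidt frame of the chart.

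Let $B_i(\varphi,\psi)=-\mathrm{Re}\langle\varphi,\sigma_{ij}\nabla_j\psi\rangle$ and $B(\psi)=B(\psi,\psi)$. Witten's identity **[13]**, **[15]** reads

$$\operatorname{div}B(\psi)=|\nabla\psi|^2-|\mathcal D\psi|^2+\tfrac12G(n,\xi(\psi)).\tag{2.5}$$

Since $\sigma_{ij}$ is skew-Hermitian and $\sigma_{ij}K_{jk}\sigma_k$ is Hermitian, one has $B_i(\varphi,\psi)-B_i(\psi,\varphi)=-D_j\mathrm{Re}\langle\varphi,\sigma_{ij}\psi\rangle$. This field has no flux through closed surfaces. Hence

$$\oint\big(B(\psi+u)-B(\psi)\big)=\oint W,\qquad|W|\le C|u|\,(|\nabla\psi|+|\nabla u|),\tag{2.6}$$

where $W=2B(u,\psi)+B(u)$.

## 3. Covariant Conservation Laws

Let $f=(f_a)$ be an oriented, time oriented frame of $V$ near infinity, not necessarily orthonormal, with dual frame $f^a$. The tensor $A=\nabla f_a\otimes f^a$ is the difference between $\nabla$ and the flat connection which makes $f$ parallel. Write $A_{jab}=g(e_a,A(e_j)e_b)$. For a constant combination $\xi=\xi^\perp n+\xi^je_j$ of the $f_a$, define

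$$U_f^i[\xi]=\xi^\perp A_{j[ij]}+\xi^jA_{j[i0]}-\xi^iA_{j[j0]},\qquad Q_f[\xi]=\frac1{8\pi}\lim_{R\to\infty}\oint_{r=R}U_f[\xi].\tag{3.1}$$

We call $f$ a *reference* if $f^a|_{TS}=dX^a$ for some functions $X^a$. Extending these off $S$ with $n(X^a)=f^a(n)$ gives a flat metric $\hat g=\eta_{ab}\,dX^adX^b$, whose translations are the $f_a$. For a reference, (3.1) is the charge of Freud **[25]** and of Katz, Bičák and Lynden-Bell **[26]**. It is the charge of Section 5 of **[2]**, evaluated in Cartesian coordinates of $\hat g$.

> To see this, note that in the coordinates $X^a$ the tensor $A$ is given by the Christoffel symbols. With $u^\beta_{\mu\nu}=\Gamma^\beta_{\mu\nu}-\delta^\beta_{(\mu}\Gamma^\lambda_{\nu)\lambda}$, the Komar term plus the boundary correction is
> $$\nabla^{[\beta}\xi^{\alpha]}+g^{\mu\nu}\xi^{[\alpha}u^{\beta]}_{\mu\nu}=\xi^\lambda A_\lambda{}^{[\alpha\beta]}+\xi^\alpha A_\lambda{}^{[\beta\lambda]}-\xi^\beta A_\lambda{}^{[\alpha\lambda]}.$$
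> In the orthonormal component $(0,i)$ the terms containing $A_0$ cancel, and $U^i_f$ is left.

For coordinates adapted to $S$, with lapse $N$ and shift $N^i$, one finds $2A_{j[ij]}=\gamma^{jk}\,{}^3u^i_{jk}$ and $A_{j[i0]}=K_{ij}+(2N)^{-1}\gamma_{il}\partial_jN^l$. Thus

$$2U^i_f[\partial_0]=N\gamma^{jk}\,{}^3u^i_{jk}+2(K^i_j-\delta^i_j\operatorname{tr}K)N^j+N^{-1}(N^j\partial_jN^i-N^i\partial_jN^j),\tag{3.2}$$

which is the corrected Regge–Teitelboim Hamiltonian of **[2]**. For the reference $f=(n,\partial_i)$, the charges (3.1) are the standard ADM energy and momentum.

We need two classical properties of $U$; see **[14]**, **[27]**. For any frame,

$$\operatorname{div}U_f[\xi]=G(n,\xi)+O(|\xi||A|^2).\tag{3.3}$$

If $f$ is orthonormal and $\varphi$ has constant components in its spin frame, then

$$U_f[\xi(\varphi)]=2B(\varphi).\tag{3.4}$$

> For (3.3), the flux form of $U$ is a constant multiple of $\mathrm{vol}_{abcd}\,\xi^aA^{bc}\wedge\theta^d$, where $\theta:TS\to V$ is the inclusion. Differentiate it using $d^\nabla\theta=0$, $\nabla\xi=A\xi$ and $d^\nabla A=\mathcal R+A\wedge A$. The curvature term is $\frac12\xi^\perp g(e_i,\mathcal R_{ij}e_j)+\xi^jg(e_i,\mathcal R_{ij}n)=G(n,\xi)$.
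>
> For (3.4), insert $\nabla_j\varphi=(\frac14A_{jkl}\sigma_{kl}+\frac12A_{jk0}\sigma_k)\varphi$ in $B$. The Hermitian parts of $\sigma_{ij}\sigma_{kl}$ and $\sigma_{ij}\sigma_k$ are $\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}$ and $\sigma_i\delta_{jk}-\sigma_j\delta_{ik}$, which gives the three terms of (3.1).

## 4. Asymptotic Translations and Energy-Momentum

A *Witten spinor* is a solution of $\mathcal D\psi=0$ near infinity. It is *tempered* if it is $O(r^s)$ for every $s>0$, and *negligible* if it is $O(r^{-s})$ for some $s>0$. We define

$$\mathbb S=\{\text{tempered Witten spinors}\}/\{\text{negligible Witten spinors}\}.\tag{4.1}$$

Since $r$ is comparable with the distance from a point of $S$, this space does not depend on the chart.

After rescaling to unit size, $\mathcal D$ has uniformly Lipschitz leading coefficients and a uniformly bounded lower order term on the annuli $\Omega_k$. The interior elliptic estimate therefore gives, for Witten spinors,

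$$\sup_{\Omega_k}|\psi|+2^{k/4}\|\partial\psi\|_{L^4(\Omega_k)}\le C\,2^{-3k}\int_{\Omega_{k-1}\cup\Omega_k\cup\Omega_{k+1}}|\psi|.\tag{4.2}$$

In particular, tempered Witten spinors have $\psi/r,\ \nabla\psi\in L^4$. They need not have a limit, but the next lemma provides a substitute. Lemmas 1 and 2 are proved in Appendix A.

**Lemma 1.** *There is a linear family $\psi_z$, $z\in\mathbb C^2$, of Witten spinors with the following properties.*

*(a) Uniformly in $z$, $\operatorname{osc}_{\Omega_k}\psi_z=o(1)\sup_{\Omega_k}|\psi_z|$ as $k\to\infty$. For every $s>0$ there are positive constants with $c_sr^{-s}|z|\le|\psi_z|\le C_sr^s|z|$.*

*(b) Every Witten spinor with $\psi/r\in L^4$ equals $\psi_z+O(r^{-5/4})$ for exactly one $z$.*

*In particular $\dim_{\mathbb C}\mathbb S=2$, and negligible Witten spinors are $O(r^{-5/4})$.*

**Lemma 2.** *A tempered Witten spinor has $\nabla\psi\in L^2$ if and only if $\mathcal R\psi\in H^{-1}$. For all sufficiently small $s>0$, the condition $r^{-s}\mathcal R\psi\in H^{-1}$ implies $r^{-s}\nabla\psi\in L^2$.*

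**Lemma 3.** *If $\psi_1,\psi_2$ are tempered Witten spinors with $\nabla\psi_A\in L^2$, then $w=\omega(\psi_1,\psi_2)$ has a limit $\omega_\infty(\psi_1,\psi_2)$ at infinity. The limit depends only on the classes in $\mathbb S$, and it is non-zero exactly when they are independent.*

*Proof.* Let $\bar w_k$ be the mean of $w$ on $\Omega_k$. Since $\nabla\omega=0$, the Poincaré and Cauchy–Schwarz inequalities give

$$|\bar w_{k+1}-\bar w_k|\le C\,2^{-k/2}\max_A\sup_{\Omega_k\cup\Omega_{k+1}}|\psi_A|\ \max_A\|\nabla\psi_A\|_{L^2}.\tag{4.3}$$

So $\bar w_k$ converges, with error $O(2^{-k/4})$.

Negligible terms change $w$ by $O(r^{-1})$, so we may take both spinors in the family $\psi_z$. If they are dependent, $w=0$. Otherwise apply Lemma 1(a) to the matrix $\Psi=(\psi_1,\psi_2)$, whose determinant is $w$. It gives $|w|\ge cr^{-1/8}$, and $\Psi(x)\Psi(y)^{-1}\to1$ uniformly for $x,y\in\Omega_k$. Thus $w/\bar w_k\to1$ uniformly on $\Omega_k$, and $\bar w_k$ cannot be $O(2^{-k/4})$. Hence $w$ has a non-zero limit. ∎

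The energy condition we need is the following.

**(E)** *$(|J|-\mu)_+|\psi|^2\in L^1$ for every tempered Witten spinor.*

It holds under the DEC, and more generally if $r^s(|J|-\mu)_+\in L^1$ for some $s>0$.

**Theorem 1.** *Let $S$ be matched and satisfy (E).*

*(a) For every tempered Witten spinor the limit*

$$P(\psi)=\frac1{4\pi}\lim_{R\to\infty}\oint_{r=R}B(\psi)\ \in(-\infty,+\infty]\tag{4.4}$$

*exists. It is independent of the chart and depends only on the class of $\psi$ in $\mathbb S$.*

*(b) $P(\psi)$ is finite if and only if $G(n,\xi(\psi))\in L^1$ and $\mathcal R\psi\in H^{-1}$.*

*(c) If $P$ is finite on all of $\mathbb S$, there are bases with $\omega_\infty(\psi_1,\psi_2)=1$. In any such basis*

$$P(z^A\psi_A)=P_0|z|^2+P_k\langle z,\sigma_kz\rangle,\tag{4.5}$$

*and $(P_0,P_k)$ changes by a Lorentz transformation from one such basis to another.*

*Proof.* Set $\nu=(|J|-\mu)_+$. By (2.5),

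$$\operatorname{div}B(\psi)=|\nabla\psi|^2+\tfrac12\big(G(n,\xi(\psi))+\nu|\psi|^2\big)-\tfrac12\nu|\psi|^2.$$

The first two terms are non-negative and the last is integrable. By the divergence theorem the limit exists and is the same for every exhaustion of the end. If $u$ is negligible, Lemma 1 and (4.2) give $u/r\in L^{4/3}$ and $\nabla u,\nabla\psi\in L^4$. Then (2.6) and (F) give $P(\psi+u)=P(\psi)$. This proves (a).

The same formula shows that $P(\psi)$ is finite exactly when $\nabla\psi\in L^2$ and $G(n,\xi(\psi))\in L^1$. Lemma 2 gives (b).

In case (c), $P$ is a finite limit of Hermitian forms, hence Hermitian. By Lemma 3 the stated bases exist, and any two of them differ by an element of $SL(2,\mathbb C)$. ∎

By (3.4), $P(\psi)$ is itself a charge of the type (3.1), for the null translation $\xi(\psi)$. Part (b) shows that $P$ is finite whenever

$$r^s(|\mu|+|J|)+r^{2+s}|\mathcal R|^2\in L^1\quad\text{for some }s>0,\tag{4.6}$$

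however slow the convergence in (2.1) may be.

## 5. Reference Metrics and ADM Quantities

We call a frame $f$ *admissible* if

$$f_a\text{ is bounded},\qquad h_{ab}:=g(f_a,f_b)-\eta_{ab}\to0,\qquad\nabla f_a\in L^2.\tag{5.1}$$

Then $f^a$ is bounded and $A\in L^2$. We do not require $S$ to be a hyperplane of the reference. Part of the next theorem uses the condition

$$\int^\infty\sup_{|x|=r}|K|\,dr<\infty,\tag{5.2}$$

which holds if $K=O(r^{-1-\tau})$ for some $\tau>0$. It imposes no rate on $\gamma$.

**Theorem 2.** *Let $S$ be matched.*

*(a) The following are equivalent:*

- *(i) there is an admissible reference;*
- *(ii) there is an admissible frame;*
- *(iii) every tempered Witten spinor is bounded and has $\nabla\psi\in L^2$.*

*(b) Let $f$ be any admissible frame and let $\mu,J\in L^1$. Then (E) holds, $P$ is finite, and $f$ determines, up to sign, a basis of $\mathbb S$ with $\omega_\infty=1$ in which*

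$$Q_f[f_a]=P_a,\qquad a=0,1,2,3.\tag{5.3}$$

*(c) Under (5.2), conditions (i)–(iii) are equivalent to $\mathcal R\in H^{-1}$. Under (5.2) and (E),*

$$P\text{ is finite}\iff\mu,J\in L^1\text{ and }\mathcal R\in H^{-1}\iff\mu,J\in L^1\text{ and (i) holds}.\tag{5.4}$$

If $\partial\gamma,K\in L^2$, in particular for rates $\tau>1/2$, the reference $(n,\partial_i)$ is admissible. With integrable sources, (5.3) then identifies $P$ with the ADM energy-momentum.

*Proof.* Clearly (i) implies (ii).

**(ii) implies (iii).** Since $dh=O(|A|)\in L^2$ and $h\to0$, Hardy's inequality along rays gives $h/r\in L^2$. Let $\Theta$ be the endomorphism of $V$ whose matrix in the frame $f$ is $(1+\eta^{-1}h)^{-1/2}$. It is $g$-symmetric, with $\Theta-1=O(|h|)$ and $\nabla\Theta=O(|A|)$. The frame $f'_a=\Theta f_a$ is orthonormal and admissible. Its spin frame $\varphi_A$ is therefore bounded, with $\nabla\varphi_A\in L^2$ and $\omega(\varphi_1,\varphi_2)=1$.

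By (A.2) with $p=2$, we can solve $\mathcal Du_A=-\mathcal D\varphi_A$ near infinity with $\partial u_A,\ u_A/r\in L^2$. The mean of $|u_A|$ on $\Omega_k$ is $O(2^{-k/2})$. Thus the Witten spinors $\psi_A=\varphi_A+u_A$ are bounded by (4.2), have $\nabla\psi_A\in L^2$, and satisfy $\omega_\infty(\psi_1,\psi_2)=1$. They form a basis of $\mathbb S$. Negligible spinors are also bounded and have square integrable derivative, so (iii) follows.

**Proof of (b).** By (iii) and $\mu,J\in L^1$, condition (E) holds and $P$ is finite. By (3.3) the limits $Q_f$ exist. The tensor $A'$ of the frame $f'$ is

$$A'=(\nabla\Theta)\Theta^{-1}+\Theta A\Theta^{-1}=A+\nabla\Theta+O(|h||A|).$$

Only the $g$-skew part of $A'$ enters (3.1), and $\nabla\Theta$ is $g$-symmetric. Hence

$$U_{f'}[f'_a]-U_f[f_a]=O(|h||A|).$$

Put $\varphi=z^A\varphi_A$, $u=z^Au_A$ and $\xi=|z|^2f_0+\langle z,\sigma_kz\rangle f_k$. By (3.4) and (2.6), the flux of $U_f[\xi]-2B(\varphi+u)$ is that of a field bounded by

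$$C\big(|h||A|+|u||\nabla\varphi|+|u||\nabla u|\big).$$

This bound divided by $r$ is integrable. So (F) gives $Q_f[\xi]=P(z^A\psi_A)$, which is (5.3).

**(iii) implies (i).** By Lemma 3 choose $\psi_A$ with $\omega_\infty(\psi_1,\psi_2)=1$. The vectors $\tilde f_a$ given by (2.4) form an admissible frame, with $\nabla\tilde f_a\in L^2\cap L^4$. The one-forms $\vartheta_a=g(\tilde f_a,\cdot)|_{TS}$ satisfy

$$d\vartheta_a(X,Y)=g(\nabla_X\tilde f_a,Y)-g(\nabla_Y\tilde f_a,X),$$

so $d\vartheta_a\in L^2\cap L^4$.

Extend $\vartheta_a$ smoothly to $\mathbb R^3$ and let $k_a$ be the Biot–Savart solution of $dk_a=d\vartheta_a$. The Calderón–Zygmund, Sobolev and Hardy inequalities give

$$\partial k_a\in L^2\cap L^4,\qquad k_a\in L^6,\qquad k_a/r\in L^2.$$

Morrey's inequality then gives $k_a\to0$. Therefore $v_a=\tilde f_a-k_a^\sharp$ is still admissible. So is the frame dual to $f^a=\eta^{ab}g(v_b,\cdot)$, because it is obtained from $v$ through the inverse Gram matrix. Finally $f^a|_{TS}=\eta^{ab}(\vartheta_b-k_b)$ is closed, hence exact.

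**Proof of (c).** We first claim that, under (5.2), a tempered Witten spinor with $r^{-s}\nabla\psi\in L^2$ for some $0\le s<1/2$ is bounded. Let $y(r)$ and $b(r)$ be the means of $|\psi|$ and $|\nabla\psi|$ on coordinate spheres. By (2.3),

$$y'\le Cb+Cy\sup_{|x|=r}|K|,\qquad\int^\infty b\,dr\le C\|r^{-s}\nabla\psi\|_{L^2}\|r^{s-2}\|_{L^2}<\infty.$$

Gronwall's inequality bounds $y$, and (4.2) proves the claim.

Next, multiplication by a bounded matrix function $w$ with $\|\partial w\|_{L^4(\Omega_k)}=O(2^{-k/4})$ preserves $H^{-1}$. Indeed, the Hölder and Sobolev inequalities give

$$\|(\partial w)\beta\|_{L^2(\Omega_k)}\le C\big(\|\partial\beta\|_{L^2(\Omega_k)}+\|\beta/r\|_{L^2(\Omega_k)}\big),$$

and one sums the squares and uses Hardy's inequality.

Suppose $\mathcal R\in H^{-1}$. By (4.2) we may take $w=r^{-s}\psi$ with $s>0$ small. Lemma 2 gives $r^{-s}\nabla\psi\in L^2$, so $\psi$ is bounded by the claim. We may now take $w=\psi$, and Lemma 2 gives (iii).

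Conversely, assume (iii). Then $\mathcal R\Psi\in H^{-1}$ for a basis $\Psi=(\psi_1,\psi_2)$. By Lemma 3 and (4.2) we may take $w=\Psi^{-1}$, and so $\mathcal R\in H^{-1}$.

Finally, if $P$ is finite then $\nabla\psi\in L^2$ for all tempered $\psi$, and the claim gives (iii). Moreover $G(n,\tilde f_a)\in L^1$ for an admissible frame $\tilde f$, so $\mu,J\in L^1$. Together with (b), this proves (5.4). ∎

## 6. Positivity and Conservation

The next proof follows the scheme of **[13]**, **[15]**, **[19]**, with the classes in $\mathbb S$ in place of constant spinors.

**Theorem 3.** *Let $S$ be matched and complete, and let the DEC hold. Then $P\ge0$. It vanishes on a non-zero class if and only if $S$ carries a non-zero $\nabla$-parallel spinor. It vanishes identically if and only if $(S,\gamma,K)$ is an entire spacelike graph in Minkowski space.*

*Proof.* Extend $r$ to a positive function on $S$. For compactly supported $u$ one has

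$$\|u/r\|_{L^2(S)}\le C\|\nabla u\|_{L^2(S)}\le C\|\mathcal Du\|_{L^2(S)}.\tag{6.1}$$

The second inequality follows from (2.5). Far out, the first follows from Hardy's inequality along rays, since $|d|u||\le|\nabla u|+\frac12|K||u|$ and $r|K|\to0$. It extends to the remaining compact set by Rellich's theorem, because a parallel spinor which vanishes on an open set is zero.

Thus $\mathcal D$ has closed range in $L^2$ on the completion of the test spinors in the norm $\|\nabla u\|_{L^2}$. A spinor $v\in L^2$ orthogonal to the range solves Witten's equation for $(\gamma,-K)$. These data also satisfy (2.1) and the DEC. Applying (6.1) to cut-offs of $v$ at radii $R\to\infty$ gives $v=0$. Hence $\mathcal D$ is onto.

Extend a tempered Witten spinor $\psi$ smoothly to $S$ and solve $\mathcal Du=-\mathcal D\psi$. Since $u/r\in L^2$, estimate (4.2) shows that $u$ is negligible. So every class contains a solution defined on all of $S$. For every such solution,

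$$4\pi P(\psi)=\int_S\Big(|\nabla\psi|^2+\tfrac12G(n,\xi(\psi))\Big).\tag{6.2}$$

This gives $P\ge0$, with equality only for parallel $\psi$. Conversely, a non-zero parallel spinor has $B=0$ and $|d\log|\psi||=o(1/r)$, so it is tempered and not negligible.

If $P\equiv0$, then $V$ has a parallel orthonormal frame. Its dual forms are closed on $S$. They integrate to an immersion of the universal cover $\tilde S$ in Minkowski space, which induces $(\gamma,K)$. Projection to a spacelike hyperplane does not decrease lengths, so by completeness it is a covering, hence a diffeomorphism. The simply connected end of $S$ lifts to one end of $\tilde S\cong\mathbb R^3$ for each sheet, so $\tilde S=S$. The converse is immediate. ∎

Under these hypotheses we define the *mass* $m\in[0,+\infty]$. If $P$ is finite, $m=(P_0^2-\sum_kP_k^2)^{1/2}$. If $P$ is not finite, we set $m=0$ when $P$ vanishes on some non-zero class, and $m=+\infty$ otherwise. Thus $m=0$ exactly when there is a non-zero parallel spinor. Like $P$, the mass depends only on the end.

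**Theorem 4.** *There is a universal $\varepsilon_0>0$ for which the following hold.*

*(a) Let $(\gamma,K)$ and $(\gamma_j,K_j)$ be matched complete data on $S$ obeying the DEC. Suppose that on each compact set they coincide for large $j$. Suppose also that, in a chart in which $(\gamma,K)$ is matched, there is an $R_0$ such that*

$$|\gamma_j-\delta|+r|\partial\gamma_j|+r|K_j|\le\varepsilon_0\qquad\text{for }r\ge R_0\text{ and all }j.$$

*Then $m\le\liminf m_j$.*

*(b) Let $(M,g)$ obey the dominant energy condition. Suppose it contains a region $\{r>r_0,\ |t|<\theta r\}$, with $0<\theta\le1$, on which $|g-\eta|+r|\partial g|\to0$ uniformly as $r\to\infty$. Then all complete slices whose end is a graph $t=F(x)$ with*

$$dF\to v,\qquad|v|<\theta,\qquad r|\partial^2F|\to0\tag{6.3}$$

*have the same mass. The constant covector $v$ may depend on the slice.*

*Proof.* (a) We may assume that $m>0$ and $m_j\to m_*<\infty$. Let $S_0=S\setminus\{r>4R_0\}$, and let $\chi$ be a cut-off which vanishes for $r\le2R_0$ and equals $1$ for $r\ge4R_0$.

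Let $\psi$ be a global tempered solution for the $j$-th data. Applying (A.2) with $p=4$ to $\chi\psi$ gives, uniformly in $j$,

$$\|\partial(\chi\psi)\|_{L^4}+\|\chi\psi/r\|_{L^4}+\sup r^{-1/4}|\chi\psi|\le C\sup_{S_0}|\psi|.\tag{6.4}$$

So a sequence of such solutions which is bounded on $S_0$ has a subsequence converging smoothly on compact sets to a solution for $(\gamma,K)$. The limit is tempered by (6.4) and Lemma 1(b).

There is a $c>0$ such that, for all large $j$, the energy-momentum $P^{(j)}$ of the $j$-th data satisfies

$$P^{(j)}(\psi)\ge c\sup_{S_0}|\psi|^2.\tag{6.5}$$

Otherwise normalized solutions would converge, by (6.2), to a non-zero parallel spinor, contrary to $m>0$.

Hence $P^{(j)}$ is positive on non-zero classes, and it is finite because $m_j<\infty$. Choose global solutions $\psi^j_A$ with

$$\omega_\infty(\psi_1^j,\psi_2^j)=1,\qquad P^{(j)}(z^A\psi^j_A)=m_j|z|^2.$$

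By (6.5) a subsequence converges to tempered solutions $\psi_A$. Fatou's lemma in (6.2) gives $P(z^A\psi_A)\le m_*|z|^2$.

It remains to check that the normalization survives. By (4.3), (6.2) and (6.4), the mean of $\omega(\psi^j_1,\psi^j_2)$ on $\Omega_k$ differs from $1$ by at most $C2^{-k/4}$, uniformly in $j$. Therefore $\omega_\infty(\psi_1,\psi_2)=1$. In this basis $0\le P\le m_*\mathrm{Id}$, and $m^2=\det P\le m_*^2$.

(b) Each graph satisfying (6.3) is matched after a linear change of $x$ which turns $\delta-v\otimes v$ into $\delta$. Let $F_0,F_1$ describe the ends of two complete slices, and set $F_\lambda=(1-\lambda)F_0+\lambda F_1$, with asymptotic slope $v_\lambda$.

Suppose that $F_\lambda$ is the end of a complete slice. For large $j$ replace that end by the graph of

$$F^j=F_\lambda+\chi(r/j)(F_{\lambda'}-F_\lambda).$$

Uniformly in $j$,

$$|dF^j-v_\lambda|+r|\partial^2F^j|\le C|\lambda-\lambda'|+o(1)\qquad(r\to\infty).$$

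If $|\lambda-\lambda'|$ is smaller than a constant independent of $\lambda\in[0,1]$, the new slices are spacelike and satisfy the hypotheses of (a). All of them have the end $F_{\lambda'}$. So $F_{\lambda'}$ is also the end of a complete slice, and $m(F_\lambda)\le m(F_{\lambda'})$. Finitely many steps give $m(F_0)\le m(F_1)$. Exchanging the two slices gives equality. ∎

Part (a) gives the value $+\infty$ a meaning in terms of the standard ADM mass. If $m=+\infty$ and the data are closed off farther and farther out by ordinary asymptotically flat ends, as in (a), then the ADM masses diverge.

## 7. Examples

**Matching is not enough for a reference.** This example is due to **[3]**; see also **[5]**. On a hyperplane of Minkowski space write the Euclidean radius as $\rho=r+cr^{1-\tau}$, with $c\ne0$ and $0<\tau<1$. For the reference $(n,\partial_i)$ of the chart with radius $r$, formula (3.2) gives

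$$\frac1{8\pi}\oint U_f[n]=\frac{r(\rho'-\rho/r)^2}{2\rho'}=\frac{c^2\tau^2r^{1-2\tau}}{2\rho'}.\tag{7.1}$$

The limit is $0$ for $\tau>1/2$, it is $c^2/8$ for $\tau=1/2$, and it is $+\infty$ for $\tau<1/2$. In all cases $P=0$. Within this family, the references which give the correct value are exactly the admissible ones.

**Slowly matched slices of Schwarzschild spacetime.** In static quasi-Cartesian coordinates consider any slice $t=F(x)$ with $dF\to0$ and $r\partial^2F\to0$. The static coordinate frame has $\nabla f_a=O(r^{-2})$, so it is an admissible reference. Its superpotential two-form is independent of $t$ and is $O(r^{-2})$. The fluxes at $t=F$ and at $t=0$ therefore differ by $o(1)$. Theorem 2 gives $P=(m,0,0,0)$, with $m$ the Schwarzschild parameter, at every rate.

The computation of **[2]** uses instead the reference with coordinates $(t-F,x^k)$, where $|dF|\sim\sqrt{2m/r}$. This reference is not admissible. However, the change of time adds to $A$ only the term $d(\partial_kF)\otimes\partial_t\otimes dx^k$, which drops out of $\mathrm{vol}_{abcd}\,\xi^aA^{bc}\wedge\theta^d$ when $\xi=\partial_t$. This exact cancellation explains the correct Hamiltonian found there. By (7.1), it has no analogue for spatial changes of reference.

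**Condition (5.2) cannot be omitted from Theorem 2(c).** In Minkowski space consider the end

$$x\mapsto(x^1\sinh\lambda,\ x^1\cosh\lambda,\ x^2,\ x^3),\qquad\lambda=\log\log r.$$

Here $\gamma=\delta-(x^1)^2d\lambda^2$ and $K=O(1/(r\log r))$, so the end is matched. One has $\mathcal R=0$ and $P=0$. The normal is boosted without bound, so some parallel spinors are unbounded and (iii) fails. Theorem 1 still applies.

**Vacuum data of infinite mass.** Let $0<\tau\le1/2$, and let $q$ be a smooth radial function on $\mathbb R^3$ equal to $r^{-2-\tau}$ for $r\ge1$. In coordinates $(x,y,z)$ set

$$Y=(-y,x,0),\qquad Z=(-xq_z,\ -yq_z,\ 4q+xq_x+yq_y),\qquad\Pi=Y\otimes Z+Z\otimes Y.$$

Then $Y\cdot Z=0$, $\operatorname{div}Z=2q_z$ and $\partial_YZ=\partial_ZY=-q_zY$. So $\Pi$ is trace free and divergence free.

The Lichnerowicz equation $-8\Delta\phi=|\Pi|^2\phi^{-7}$ has the subsolution $1$ and the supersolution $1+(-8\Delta)^{-1}|\Pi|^2$. The solution between them gives complete vacuum data $\gamma=\phi^4\delta$, $K=\phi^{-2}\Pi$. Interior estimates give (2.1), (5.2) and $\mathcal R=O(r^{-2-\tau})$.

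The Codazzi part of $\mathcal R$ is

$$C_{ijk}+o(r^{-2-\tau}),\qquad C_{ijk}=\partial_i\Pi_{jk}-\partial_j\Pi_{ik}.$$

For $r\ge1$ the tensor $C$ is homogeneous of degree $-2-\tau$. It is not zero, since otherwise the components of $\Pi$ would be harmonic and homogeneous of non-integer degree.

Choose a test field $\beta$ supported inside $\Omega_0$ with $\int\langle C,\beta\rangle>0$, and put $\beta_k=2^{-k/2}\beta(2^{-k}\,\cdot)$. These fields have disjoint supports and bounded Dirichlet norms. For large $k$ their pairings with $\mathcal R$ are at least $c\,2^{k(1/2-\tau)}\ge c$. A sum of $\ell$ of them has norm $O(\sqrt\ell)$ and pairing at least $c\ell$. Hence $\mathcal R\notin H^{-1}$. By Theorem 2, $P$ is not finite and no admissible reference exists.

There is no non-zero parallel spinor either. Since $\mathcal R\ne0$, it would be unique up to a factor. The spatial part of $\xi(\psi)$ at the origin would then be a non-zero vector fixed by all orientation preserving symmetries of the data. These include the rotations about the $z$-axis and the half turn about the $x$-axis, which is a contradiction. So $m=+\infty$.

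By (4.6), vacuum data with $\mathcal R=O(r^{-5/2-s})$, $s>0$, have finite energy-momentum. The case $\tau=1/2$ above shows that the exponent $5/2$ is sharp.

## 8. Conclusions and Perspectives

A fall-off rate is not needed to define the total energy-momentum, to prove its positivity, or to prove that the mass is conserved. Under (5.2), the familiar exponent $1/2$, in its square integrable form, becomes a consequence: finite energy forces it relative to a flat metric which can be reconstructed from the data. The covariant charge gives the same four-momentum for every admissible reference, whereas for merely matched references it does not.

Some limits should be recorded. The matching condition (2.1) controls first derivatives as well as the metric. Theorem 4 concerns the mass, and we have not identified the spaces $\mathbb S$ of different slices in order to compare the components of $P$. The case $m=0$ has been characterized only by the existence of a parallel spinor. Angular momentum and centre of mass require generators of linear growth and are not treated here.

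## Appendix A. The Witten Equation on a Matched End

For $p\in\{4/3,2,4\}$ let $H_p$ be the space of functions on $\mathbb R^3$ with $\partial u,\ u/r\in L^p$, normed by $\|\partial u\|_{L^p}$. The values lie in a finite sum of copies of $\mathbb C^2$. We use the following standard facts.

- Hardy's inequality $\|u/r\|_{L^p}\le C\|\partial u\|_{L^p}$ holds on $H_p$.
- $H_4$ consists of the functions with $\partial u\in L^4$ and $u(0)=0$. They satisfy $|u|\le Cr^{1/4}\|\partial u\|_{L^4}$.
- The flat operator $\sigma_i\partial_i:H_p\to L^p$ is an isomorphism. One has $\partial u=T(\sigma_i\partial_iu)$, where $T$ is a Calderón–Zygmund operator with kernel $O(|x-y|^{-3})$. The inverses for $p=4/3$ and $p=2$ agree on $L^{4/3}\cap L^2$.

Consider an operator with smooth coefficients $a^i,c$ vanishing near the origin,

$$L=\sigma_i\partial_i+a^i\partial_i+c,\qquad|a|+r|c|\le\varepsilon_k\le\varepsilon_*\ \text{ on }\Omega_k.\tag{A.1}$$

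If the universal constant $\varepsilon_*$ is small, the Neumann series shows that

$$L:H_p\to L^p\ \text{ is an isomorphism, with }\ \|\partial u\|_{L^p}\le C\|Lu\|_{L^p}.\tag{A.2}$$

The inverses for $p=4/3$ and $p=2$ again agree.

By (2.1), cutting off the coefficients of $\mathcal D-\sigma_i\partial_i$ inside a large ball gives such an operator. It equals $\mathcal D$ near infinity, and we can take $\varepsilon_k\to0$ as $k\to+\infty$ and $\varepsilon_k=0$ for $k<0$.

*Proof of Lemma 1.* Since $cz\in L^4$, there is exactly one solution $\psi_z\in z+H_4$ of $L\psi_z=0$.

(a) Write $[F]_k=2^{k/4}\|F\|_{L^4(\Omega_k)}$ for $k\in\mathbb Z$. Use the $L^4$ bound of $T$ for neighbouring annuli, and the kernel bound with Hölder's inequality for the others. This gives

$$[TF]_j\le C\sum_l2^{-|j-l|}[F]_l.$$

Put $d_k=[\partial\psi_z]_k$ and $M_k=\sup_{\Omega_k}|\psi_z|$. The equation $L\psi_z=0$ yields

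$$d_j\le C\sum_l2^{-|j-l|}\varepsilon_l(d_l+M_l).\tag{A.3}$$

The quantity $\Delta_k=\sup_j2^{-|j-k|/2}d_j$ is finite, because $d_j\le2^{j/4}\|\partial\psi_z\|_{L^4}$. Morrey's inequality gives $\operatorname{osc}_{\Omega_j}\psi_z\le Cd_j$. Summing over the annuli between $k$ and $l$, we obtain

$$d_l+M_l\le M_k+C\,2^{|l-k|/2}\Delta_k.$$

Insert this in (A.3), multiply by $2^{-|j-k|/2}$ and take the supremum over $j$:

$$\Delta_k\le C\tilde\varepsilon_kM_k+C\varepsilon_*\Delta_k,\qquad\tilde\varepsilon_k=\sum_l2^{-|l-k|/2}\varepsilon_l.$$

For small $\varepsilon_*$ the last term is absorbed, and

$$\operatorname{osc}_{\Omega_k}\psi_z\le C\tilde\varepsilon_kM_k.\tag{A.4}$$

The numbers $\tilde\varepsilon_k$ are at most $C\varepsilon_*$, are summable as $k\to-\infty$, and tend to $0$ as $k\to+\infty$. Adjacent annuli share a sphere, so $M_{k+1}=(1+O(\tilde\varepsilon_k))M_k$. Also $M_k\to|z|$ as $k\to-\infty$. Hence $\log(M_k/|z|)=o(k)$ as $k\to+\infty$, uniformly in $z\ne0$. With (A.4), this proves (a).

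(b) Let $\chi$ be a cut-off equal to $1$ near infinity, supported where $\psi$ is defined and $L=\mathcal D$. By (4.2), $\chi\psi\in H_4$. The function $L(\chi\psi)$ has compact support, so we can solve $Lu=L(\chi\psi)$ with $u\in H_{4/3}$.

The solution is smooth and is a Witten spinor near infinity. Since $u/r\in L^{4/3}$, estimate (4.2) gives $u=O(r^{-5/4})$ and $\partial u\in L^4$. Thus $\chi\psi-u$ is annihilated by $L$ and lies in $z+H_4$ with $z=-u(0)$. It therefore equals $\psi_z$. Uniqueness of $z$ follows from the lower bound in (a). ∎

*Proof of Lemma 2.* One has $\mathcal R\psi=d^\nabla(\nabla\psi)$. If $\nabla\psi\in L^2$, integration by parts and Hardy's inequality give $\mathcal R\psi\in H^{-1}$.

For the converse, let $s\ge0$ be small and assume $r^{-s}\mathcal R\psi\in H^{-1}$. In coordinates write $\nabla_{\partial_i}=\partial_i+\Gamma_i$ and $\mathcal D=(\sigma_i+a^i)\nabla_{\partial_i}$, where $|a|+r|\Gamma|\to0$. With a cut-off $\chi$ supported far out, set

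$$\alpha_j=\chi r^{-s}\nabla_{\partial_j}\psi\in L^4(\mathbb R^3).$$

Then

$$\sigma_i\alpha_i=-a^i\alpha_i,\qquad\partial_i\alpha_j-\partial_j\alpha_i=F_{ij}+b^l_{ij}\alpha_l.$$

Here $r|b|\le C(s+r|\Gamma|)$, and $F_{ij}$ is $\chi r^{-s}\mathcal R_{ij}\psi$ plus a smooth compactly supported term. Thus $|\int\langle F,\beta\rangle|\le C\|\partial\beta\|_{L^2}$ for all test fields on $\mathbb R^3$. Contracting the second equation with $\sigma_i$ gives

$$(\mathcal N\alpha)_j:=\sigma_i\partial_i\alpha_j+\partial_j(a^i\alpha_i)-\sigma_ib^l_{ij}\alpha_l=\sigma_iF_{ij}.\tag{A.5}$$

Cut off $a$ and $b$ away from the support of $\chi$. The negative of the formal adjoint $\mathcal N^*$ is then of the form (A.1).

For any test field $\zeta$, by (A.2) there is a smooth $\beta\in H_{4/3}\cap H_2$ with $\mathcal N^*\beta=\zeta$ and $\|\partial\beta\|_{L^2}\le C\|\zeta\|_{L^2}$. Test (A.5) with $\beta$ cut off at radius $R$. By Hardy's inequality the cut-off fields have Dirichlet norm at most $C\|\partial\beta\|_{L^2}$. The error produced by the cut-off is bounded by $C\int_{r>R}|\alpha||\beta|/r$, which tends to zero because $\alpha\in L^4$ and $\beta/r\in L^{4/3}$. Hence

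$$\Big|\int\langle\alpha,\zeta\rangle\Big|\le C\|\zeta\|_{L^2},$$

and so $\alpha\in L^2$. ∎
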